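\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal multiplicity bounds]{Optimal multiplicity bounds without the Cohen-Macaulay hypothesis}
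\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Nagel and R\"omer bounded the degree of a one-dimensional subscheme of $\PP^3$
from both sides, in terms of the shifts in its resolution and a cohomological correction
term. We prove such bounds for every standard graded algebra. In codimension $c$, the
length of the quotient by a linear system of parameters is at least the product of the
first $c$ minimal shifts divided by $(c!)^2$, and at most the product of the first $c$
maximal shifts divided by $c!$. Both constants are optimal for every $c$, and the upper
bound extends to modules. In codimension two we also find how the constant in the lower
bound depends on the projective dimension. For one-dimensional subschemes of $\PP^3$ this
replaces the known constant $1/4$ by $1/3$, which is best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

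Throughout, $R = k[x_1,\dots,x_n]$ is a standard graded polynomial ring over an infinite
field $k$, and $N \neq 0$ is a finitely generated graded $R$-module with multiplicity
$e(N)$. We write $F_\bullet$ for its minimal free resolution, where
$F_i = \bigoplus_j R(-j)^{\beta_{i,j}}$, and $\beta_0$ for the rank of $F_0$. The minimal
and maximal shifts of $N$ are
\[
m_i = \min \{ j : \beta_{i,j} \neq 0 \} \quad \text{and} \quad
M_i = \max \{ j : \beta_{i,j} \neq 0 \}.
\]
By minimality, $m_0 < m_1 < m_2 < \cdots$. The shifts of a homogeneous ideal $I$ are
understood to be those of $R/I$, and the shifts of a subscheme of $\PP^{n-1}$ are those of
its saturated ideal.

The Multiplicity conjecture of Herzog, Huneke and Srinivasan \cite{HS} predicted that
\begin{equation} \label{eq-HHS}
\frac{1}{c!} \prod_{i=1}^c m_i \leq e(R/I) \leq \frac{1}{c!} \prod_{i=1}^c M_i
\end{equation}
if $R/I$ is Cohen-Macaulay of codimension $c$, and that the upper bound holds for all $I$.
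Eisenbud and Schreyer \cite{ES} settled the Cohen-Macaulay case. Boij and S\"oderberg
\cite{BS} then proved $e(N) \leq \frac{\beta_0}{c!} \prod_{i=1}^c M_i$ for every module of
codimension $c$ that is generated in degree zero. They also bounded the Hilbert series from
below, but this gives no lower bound for $e(N)$ unless $N$ is Cohen-Macaulay.

In fact, without the Cohen-Macaulay hypothesis the lower bound in (\ref{eq-HHS}) fails,
already for $c=2$ and with any positive constant in place of $1/2$ (see
\cite[Example 2.8]{MNR}). Migliore, Nagel and R\"omer found a substitute for
one-dimensional schemes $C \subset \PP^3$. Let $A$ be generated by two general linear
forms, and put $K_A = 0 :_{M(C)} A$, where $M(C) = \bigoplus_t H^1(\cI_C(t))$. Their result
\cite[Theorem 2.1]{MNR} reads
\begin{equation} \label{eq-MNR}
\frac14 m_1 m_2 - \dim_k K_A \leq \deg C \leq \frac12 M_1 M_2 - \dim_k K_A .
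\end{equation}
They also showed that $1/4$ cannot be replaced by $1/2$ \cite[Example 2.7]{MNR}. We are not
aware of any later improvement of (\ref{eq-MNR}), or of an analogue in higher codimension.

The correction term in (\ref{eq-MNR}) makes sense in general. If $N$ has codimension $c$,
we call $A$ a {\em linear parameter ideal} of $N$ if it is generated by $n-c$ linear forms
and $N/AN$ has finite length. Comparing Hilbert series in $F_\bullet \otimes R/A$ gives
\begin{equation} \label{eq-chi}
\chi_A(N) := \dim_k N/AN - e(N) = \sum_{i \geq 1} (-1)^{i-1} \dim_k \Tor_i^R(N,R/A).
\end{equation}
This is Serre's first partial Euler characteristic. It is non-negative, and it is zero
exactly when $N$ is Cohen-Macaulay \cite[Section 4.7]{BH}. By semicontinuity it is smallest
for general $A$. For the coordinate ring of a one-dimensional scheme it equals
$\dim_k K_A$ (see the proof of Corollary \ref{cor-schemes}). Our main result extends
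(\ref{eq-MNR}) to all homogeneous ideals.

\begin{theorem} \label{thm-main}
Let $I \subsetneq R$ be a homogeneous ideal of codimension $c \geq 1$, and let $A$ be a
linear parameter ideal of $R/I$. Then
\[
\frac{1}{(c!)^2} \prod_{i=1}^c m_i - \chi_A(R/I) \ \leq \ e(R/I) \ \leq \
\frac{1}{c!} \prod_{i=1}^c M_i - \chi_A(R/I).
\]
For every $c$ and $k$, both constants are optimal among constants independent of $n$, even
if $A$ is required to be general.
\end{theorem}

Thus $1/4$ is the right constant for the class of all ideals of codimension two. For the
schemes considered in \cite{MNR}, however, it can be improved.

\begin{theorem} \label{thm-curves}
Every one-dimensional scheme $C \subset \PP^3$ satisfies
\[
\frac13 m_1 m_2 - \dim_k K_A \leq \deg C .
\]
Over every infinite field, this becomes false if $1/3$ is replaced by a larger constant.
\end{theorem}

We begin in Section \ref{sec-upper} with the upper bound, which we prove for all torsion
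modules (Theorem \ref{thm-upper}). It lowers the bound of Boij and S\"oderberg by
$\chi_A(N)$. The proof pairs the resolution with a supernatural vector bundle. This method
is due to Eisenbud and Schreyer \cite{ES}, and Eisenbud and Erman \cite{EE} extended it to
complexes with homology.

The lower bound is harder, and it does not extend to modules (Example \ref{ex-modules}).
The proof of (\ref{eq-MNR}) uses the Koszul relation between two elements of $I$. In
Section \ref{sec-residual} we use the whole Koszul complex instead. We show that if
$m_{s+1}$ is large, then the base locus of $I_t$ absorbs a definite part of the
intersection of $s$ hypersurfaces from $I_t$. In Section \ref{sec-lower} we turn this into
an estimate for the Hilbert function of $R/(I+A)$ and complete the proof of Theorem
\ref{thm-main}.

Section \ref{sec-codim2} concerns ideals of codimension two. If $R/I$ has projective
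dimension $p$, we obtain the lower bound with the constant $1/(4-2^{3-p})$, and we show
that this is optimal if $p \leq 3$ or $k$ has characteristic zero. Theorem
\ref{thm-curves} comes from the case $p=3$.

\section{An upper bound for torsion modules} \label{sec-upper}

The inequalities we want to prove are not affected by extending $k$. So, in their proofs,
we take $k$ to be algebraically closed. The aim of this section is the following result.

\begin{theorem} \label{thm-upper}
Assume that $N$ has codimension $c \geq 1$, and let $A$ be a linear parameter ideal of $N$.
Then
\[
e(N) + \chi_A(N) \leq \frac{1}{c!} \sum_j \beta_{0,j} \prod_{i=1}^c (M_i - j)
\leq \frac{\beta_0}{c!} \prod_{i=1}^c (M_i - m_0).
\]
\end{theorem}

We index complexes homologically, so that $\cG_i$ sits in cohomological degree $-i$. For a
bounded complex $\cG_\bullet$ of coherent sheaves on $\PP^s$, the hypercohomology spectral
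sequence gives
\begin{equation} \label{eq-hyper}
\dim_k \HH^j(\PP^s, \cG_\bullet) \leq \sum_i h^{i+j}(\cG_i).
\end{equation}
We will use the following bundles of Eisenbud and Schreyer \cite{ES}, whose construction we
recall.

\begin{lemma} \label{lem-bundle}
Let $d_1 < \dots < d_s$ be integers, $s \geq 1$. There is a vector bundle
$\cU = \cU(d_1,\dots,d_s)$ of rank $s!$ on $\PP^s$ such that
\begin{itemize}
\item[(a)] $h^0(\cU(-j)) = \prod_{i=1}^s (d_i - j)$ if $j < d_1$;
\item[(b)] $H^i(\cU(-j)) = 0$ if $1 \leq i \leq s$ and $j \leq d_i$;
\item[(c)] $H^{i-1}(\cU(-j)) = 0$ if $1 \leq i \leq s$ and $j \geq d_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication of binary linear forms is a finite flat morphism
$\pi : (\PP^1)^s \to \PP^s$ of degree $s!$ with $\pi^* \cO(1) = \cO(1,\dots,1)$. Put
$\cU = \pi_* \cO(d_1-1,\dots,d_s-1)$. The bundle $\cO_{\PP^1}(d_i-1-j)$ has non-zero $H^0$
only if $j < d_i$, and non-zero $H^1$ only if $j > d_i$. All three claims now follow from
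the projection formula and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
We first recall why $M_0 < M_1 < \dots < M_c$. Suppose that $M_i \geq M_{i+1}$ for some
$i<c$. By minimality, a basis element of $F_i^*$ of degree $-M_i$ maps to zero in
$F_{i+1}^*$. Since $\Ext^i_R(N,R) = 0$, it is a boundary, and this contradicts minimality.

Let $T = R/A$, a polynomial ring in $c$ variables, and let $z$ be a new variable. Let
$\cF_\bullet$ be the complex of sheaves on $\PP^c = \Proj T[z]$ associated to
$F_\bullet \otimes_R T[z]$. The modules $\Tor_i^R(N,T)$ have finite length. Hence the
homology sheaves of $\cF_\bullet$ are supported at the origin of the chart $z \neq 0$, and
the zeroth one has length $\dim_k N/AN$. These sheaves have no higher cohomology, so for
$\cU = \cU(M_1,\dots,M_c)$ we get
\[
\dim_k \HH^0(\PP^c, \cF_\bullet \otimes \cU) = c! \, \dim_k N/AN .
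\]
By Lemma \ref{lem-bundle}(b), $H^i(\cF_i \otimes \cU) = 0$ for $1 \leq i \leq c$. For $i>c$
this holds trivially. Thus (\ref{eq-hyper}) and Lemma \ref{lem-bundle}(a) give
\[
c! \, \dim_k N/AN \leq h^0(\cF_0 \otimes \cU) = \sum_j \beta_{0,j} \prod_{i=1}^c (M_i-j).
\]
The second inequality of the theorem holds because $0 < M_i - j \leq M_i - m_0$ whenever
$\beta_{0,j} \neq 0$.
\end{proof}

\begin{remark}
(i) An upper bound for $e(N)$ in terms of the differences $M_i - m_0$ was proposed in
\cite[Conjecture 1.2]{MNR} and treated for $c \leq 2$ in \cite[Theorem 5.1]{MNR}. The
factor $\beta_0$ is absent from the arXiv version of those statements. Direct sums show
that it is needed.

(ii) Equality in Theorem \ref{thm-upper} does not force $N$ to be Cohen-Macaulay. The ideal
$I = (x_1,\dots,x_c) \cdot (x_{c+1},\dots,x_{2c})$ in $2c$ variables has a linear
resolution, so $M_i = i+1$. For $A = (x_i - x_{c+i} : 1 \leq i \leq c)$ we have
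$\dim_k R/(I+A) = c+1 = \frac{1}{c!} \prod_{i=1}^c M_i$.
\end{remark}

\section{Residual points and minimal shifts} \label{sec-residual}

Let $I \subsetneq R$ be a homogeneous ideal of codimension $c$. We consider integers
$t \geq 0$ and $0 \leq s < c$ such that
\begin{equation} \label{eq-jump}
m_i \leq it \quad \text{for } 1 \leq i \leq s, \qquad \text{and} \qquad m_{s+1} > (s+1)t .
\end{equation}
The next result is the key to the lower bound. It makes no assumption on the dimension of
the base locus of $I_t$.

\begin{proposition} \label{prop-residual}
Assume that $k$ is algebraically closed and that (\ref{eq-jump}) holds with $s \geq 1$. Let
$\Pi \cong \PP^s$ be a linear subspace of $\PP^{n-1}$, and let $Z \subset \Pi$ be the
scheme cut out by forms $g_1,\dots,g_s \in I_t$. Let $Z'$ be a union of zero-dimensional
connected components of $Z$ that lie outside the base locus of $I_t$. Then
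\[
\deg Z' \leq t^s - \frac{m_1 \cdots m_s}{s!} .
\]
\end{proposition}

We need two observations. The first concerns complexes of length at most $s$.

\begin{lemma} \label{lem-inject}
Let $\cU = \cU(d_1,\dots,d_s)$, and let
$0 \to \cG_s \to \dots \to \cG_1 \to \cG_0 \to 0$ be a complex on $\PP^s$ with
$\cG_0 = \cO$. Assume that, for $i \geq 1$, $\cG_i$ is a finite direct sum of line bundles
$\cO(-j)$ with $j \geq d_i$. Then $\HH^{-1}(\PP^s, \cG_\bullet \otimes \cU) = 0$, and the
inclusion of $\cG_0$ induces an injection
$H^0(\cU) \to \HH^0(\PP^s, \cG_\bullet \otimes \cU)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-bundle}(c), $H^{i-1}(\cG_i \otimes \cU) = 0$ for all $i$. So, by
(\ref{eq-hyper}), $\HH^{-1}$ vanishes for both $\cG_\bullet \otimes \cU$ and
$(\cG_\bullet/\cG_0) \otimes \cU$. The latter vanishing gives the injectivity.
\end{proof}

Second, let $\cG_\bullet$ be a bounded complex of sheaves on a scheme $Y$ that is exact
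outside the union of two disjoint closed sets $Y'$ and $Y''$. The Mayer-Vietoris sequence
shows that restriction gives isomorphisms
\begin{equation} \label{eq-MV}
\HH^j(Y,\cG_\bullet) \cong \HH^j(Y \setminus Y',\cG_\bullet) \oplus
\HH^j(Y \setminus Y'',\cG_\bullet).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-residual}]
Let $\cU = \cU(m_1,\dots,m_s)$ on $\Pi$, so that $h^0(\cU) = m_1 \cdots m_s$. Let
$\cK_\bullet$ be the Koszul complex of $g_1,\dots,g_s$ on $\Pi$. Put
$Z'' = Z \setminus Z'$ and $\Omega = \Pi \setminus Z'$, and consider the natural map
\[
\rho : H^0(\Pi, \cU) \longrightarrow \HH^0(\Omega, \cK_\bullet \otimes \cU).
\]
It suffices to show that $\rho$ is injective and has rank at most $s!\,(t^s - \deg Z')$.

\medskip

{\em Step 1: $\rho$ is injective.} Choose $g_0 \in I_t$ that vanishes at no point of $Z'$.
The identity of $R$ lifts to a homogeneous map from the Koszul complex of $g_0,\dots,g_s$
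over $R$ to the resolution $F_\bullet$ of $R/I$. The last module of this Koszul complex is
$R(-(s+1)t)$, and it maps to zero because $m_{s+1} > (s+1)t$. Hence the image lies in the
subcomplex $F_s \to \dots \to F_0$. Restricting to $\Pi$, we obtain maps of complexes
\[
\cO_\Pi \longrightarrow \cK_\bullet \longrightarrow \cK^+_\bullet \longrightarrow
\cF_{\leq s},
\]
each the identity in homological degree zero. Here $\cK^+_\bullet$ is the Koszul complex of
$g_0,\dots,g_s$ on $\Pi$, and $\cF_{\leq s}$ is the restriction of the above subcomplex.
Lemma \ref{lem-inject} applies to $\cF_{\leq s}$. It follows that
$H^0(\cU) \to \HH^0(\Pi, \cK^+_\bullet \otimes \cU)$ is injective.

The complex $\cK^+_\bullet$ is exact outside $Z''$. So, by (\ref{eq-MV}), restriction to
$\Omega$ does not change the hypercohomology of $\cK^+_\bullet \otimes \cU$. Therefore
$H^0(\cU) \to \HH^0(\Omega, \cK^+_\bullet \otimes \cU)$ is injective. This map factors
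through $\rho$.

\medskip

{\em Step 2: the rank of $\rho$.} We deform $Z$ to a complete intersection, as in the
dynamic approach to excess intersections \cite[Chapter 11]{Fu}. Let $D = k[[\epsilon]]$ and
$\Pi_D = \Pi \times \operatorname{Spec} D$. Choose coordinates $y_0,\dots,y_s$ on $\Pi$ and
put $G_i = g_i + \epsilon y_i^t$ for $1 \leq i \leq s$. Let $\cZ \subset \Pi_D$ be the zero
scheme of the $G_i$. The closed fiber of $\cZ$ is $Z$. The generic fiber is a
zero-dimensional complete intersection of degree $t^s$. Indeed, the set of
$(\lambda:\mu) \in \PP^1$ for which the forms $\lambda g_i + \mu y_i^t$ have a finite zero
scheme is open and contains $(0:1)$.

Since $D$ is henselian, $\cZ$ is a disjoint union of closed subschemes $\cZ'$ and $\cZ''$,
where $\cZ'$ is finite over $D$ with closed fiber $Z'$ \cite[18.5.11]{EGA}. At each point
of $Z'$, the elements $G_1,\dots,G_s,\epsilon$ form a system of parameters of a regular
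local ring, and hence a regular sequence. So $\cZ'$ is flat over $D$. Consequently the
generic fiber of $\cZ''$ has degree $t^s - \deg Z'$.

Let $\cG_\bullet$ be the Koszul complex of $G_1,\dots,G_s$ on $\Pi_D$, tensored with the
pull-back of $\cU$, and set
\[
Q = \HH^0(\Pi_D \setminus \cZ', \cG_\bullet).
\]
By (\ref{eq-MV}), $Q$ is a direct summand of $\HH^0(\Pi_D,\cG_\bullet)$, so it is a
finitely generated $D$-module. On the generic fiber the Koszul complex is a resolution.
Flat base change therefore shows that $Q$ has rank $s!\,(t^s - \deg Z')$.

Multiplication by $\epsilon$ on $\cG_\bullet$ is injective with cokernel
$\cK_\bullet \otimes \cU$. This gives an exact sequence
\[
\HH^{-1}(\Omega, \cK_\bullet \otimes \cU) \longrightarrow Q
\stackrel{\epsilon}{\longrightarrow} Q \longrightarrow
\HH^0(\Omega, \cK_\bullet \otimes \cU).
\]
By (\ref{eq-MV}), the first term is a direct summand of
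$\HH^{-1}(\Pi, \cK_\bullet \otimes \cU)$. This group is zero by Lemma \ref{lem-inject},
because $it \geq m_i$ for $1 \leq i \leq s$. Hence $Q$ is free, and the image of the last
map has dimension $s!\,(t^s - \deg Z')$ over $k$. Every section of $\cU$ pulls back to
$\Pi_D$, so this image contains the image of $\rho$.
\end{proof}

\section{A lower bound in arbitrary codimension} \label{sec-lower}

By (\ref{eq-chi}), the lower bound in Theorem \ref{thm-main} is equivalent to the
following statement.

\begin{theorem} \label{thm-lower}
Let $I \subsetneq R$ be a homogeneous ideal of codimension $c \geq 1$, and let $A$ be a
linear parameter ideal of $R/I$. Then
\[
\dim_k R/(I+A) \geq \frac{1}{(c!)^2} \prod_{i=1}^c m_i .
\]
\end{theorem}

We have to pass from intersection numbers to Hilbert functions. The first lemma is a
version of a known estimate from the theory of Newton polytopes and Newton-Okounkov bodies
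(cf.\ \cite{Ko}, \cite{KK}). We include a proof that is valid in every characteristic.
Volumes in a hyperplane $\alpha_1 + \dots + \alpha_{s+1} = t$ are normalized so that its
lattice has covolume one.

\begin{lemma} \label{lem-volume}
Let $S = k[x_1,\dots,x_{s+1}]$, with $k$ algebraically closed and $s \geq 1$, and fix a
monomial order. Let $V \subset S_t$ be a non-zero subspace, and let $\Delta$ be the convex
hull of the exponents of the initial monomials of some non-zero elements of $V$. Then,
outside the base locus of $V$, the zero scheme in $\PP^s$ of $s$ general elements of $V$ is
finite of degree at least $s! \vol \Delta$.
\end{lemma}

\begin{proof}
Let $X$ be the blow-up of $\PP^s$ along the base scheme of $V$. Let $E$ be the exceptional
divisor and $H$ the pull-back of a hyperplane. Then $V$ is a base point free system of
sections of $L = tH - E$. Hence $s$ general members meet in a finite, possibly empty,
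scheme that is disjoint from $E$. As $X \setminus E$ is smooth, this scheme has degree
$L^s$.

Let $\alpha^{(1)},\dots,\alpha^{(r)}$ be the given exponents, and let $q \geq 1$. A lattice
point $\alpha$ of $(q+r)\Delta$ can be written as $\sum \lambda_j \alpha^{(j)}$ with
$\lambda_j \geq 0$ and $\sum \lambda_j = q+r$. Since $\sum \lfloor \lambda_j \rfloor \geq q$,
the monomial $x^\alpha$ is divisible by a product of $q$ factors taken from the
$x^{\alpha^{(j)}}$. So it is the initial monomial of an element of $V^q S_{rt}$. Counting
lattice points, we get
\[
\vol(\Delta)\, q^s + O(q^{s-1}) \leq \dim_k V^q S_{rt} \leq h^0(X, qL + rtH)
= \frac{L^s}{s!}\, q^s + O(q^{s-1}).
\]
The last equality is asymptotic Riemann-Roch. (The higher cohomology is $O(q^{s-1})$
because higher direct images under the morphism defined by $L$ have support of dimension
less than $s$.) Now let $q \to \infty$.
\end{proof}

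The comparison of a volume with a number of monomials in the next proof is in the spirit
of Lech's inequality \cite{Le}.

\begin{lemma} \label{lem-hilbert}
In the situation of Theorem \ref{thm-lower}, assume that $t \geq 0$ and $0 \leq s < c$
satisfy (\ref{eq-jump}). Then
\[
\dim_k \, [R/(I+A)]_t \geq \frac{1}{c!} \cdot \frac{m_1 \cdots m_s}{s!} \cdot
\bigl( (t+1)^{c-s} - t^{c-s} \bigr).
\]
\end{lemma}

\begin{proof}
Let $J$ be the image of $I$ in $T = R/A$. Write $T = k[x_1,\dots,x_c]$ in general
coordinates, and fix a monomial order with $x_1 > \dots > x_c$. Then $\ini(J)$ is
Borel-fixed \cite[Theorem 15.20]{Ei}. In particular, it is invariant under each
substitution $x_{i+1} \mapsto x_{i+1} + x_i$.

We record an exponent $\alpha$ by its partial sums $\sigma_i = \alpha_1 + \dots + \alpha_i$.
This is a unimodular change of coordinates. The monomials of degree $t$ become the lattice
points of the simplex
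\[
\Sigma = \{ \sigma \in \mathbb{R}^c : 0 \leq \sigma_1 \leq \dots \leq \sigma_c = t \}.
\]
Let $\Delta \subset \Sigma$ be the convex hull of the monomials in $\ini(J)_t$. Then
$\dim_k (T/J)_t$ is at least the number of lattice points of $\Sigma \setminus \Delta$. We
claim that, for the componentwise order,
\begin{equation} \label{eq-upset}
\sigma \in \Delta, \quad \sigma' \in \Sigma, \quad \sigma \leq \sigma'
\quad \Longrightarrow \quad \sigma' \in \Delta .
\end{equation}
Indeed, $x_i^b$ has coefficient one in $(x_{i+1}+x_i)^b$. So, in any characteristic,
replacing every factor $x_{i+1}$ by $x_i$ takes monomials of $\ini(J)$ to monomials of
$\ini(J)$. In our coordinates this is the linear map that replaces $\sigma_i$ by
$\sigma_{i+1}$, and so this map sends $\Delta$ into itself. By convexity, we may raise
$\sigma_i$ to any value up to $\sigma_{i+1}$ without leaving $\Delta$. Doing so for
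$i = c-1,\dots,1$ in turn proves (\ref{eq-upset}).

Write $y^\uparrow$ for the increasing rearrangement of a vector $y$. Note that $y \leq y'$
implies $y^\uparrow \leq (y')^\uparrow$. Put
\[
W = \{ y \in [0,t]^s : (y^\uparrow,t,\dots,t) \notin \Delta \}.
\]
We next show that
\begin{equation} \label{eq-W}
|W \cap \Z^s| \geq \frac{m_1 \cdots m_s}{s!} .
\end{equation}
If $s = 0$, then $t < m_1$, so $\Delta$ is empty and both sides equal $1$. Let $s \geq 1$.
The face $\Sigma' = \{\sigma_{s+1} = t\}$ of $\Sigma$ corresponds to the monomials in
$x_1,\dots,x_{s+1}$. Since it is a face, $\Delta' = \Delta \cap \Sigma'$ is the convex hull
of the monomials of $\ini(J)_t$ in these variables. Let
$\Pi \subset \Proj T \subset \PP^{n-1}$ be the linear space $x_{s+2} = \dots = x_c = 0$,
and let $V$ be the restriction of $I_t$ to $\Pi$. If the initial monomial of $f \in J_t$
involves only $x_1,\dots,x_{s+1}$, then it is also the initial monomial of $f|_\Pi \in V$.
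So Lemma \ref{lem-volume} and Proposition \ref{prop-residual} give
\[
s! \vol \Delta' \leq t^s - \frac{m_1 \cdots m_s}{s!} .
\]
(If $\Delta'$ is empty, this follows directly from $m_i \leq it$.) Therefore
$\vol W = t^s - s! \vol \Delta' \geq m_1 \cdots m_s/s!$. By (\ref{eq-upset}), $y \in W$
implies $\lfloor y \rfloor \in W$. Thus $W$ is covered by the unit cubes $v + [0,1)^s$ with
$v \in W \cap \Z^s$, and (\ref{eq-W}) follows.

Finally, let $v \in W \cap \Z^s$, and let $w$ be one of the $(t+1)^{c-s} - t^{c-s}$ vectors
in $\{0,\dots,t\}^{c-s}$ whose largest entry is $t$. Then $(v,w)^\uparrow$ is a lattice
point of $\Sigma$, and $(v,w)^\uparrow \leq (v^\uparrow,t,\dots,t)$. By (\ref{eq-upset}) it
does not belong to $\Delta$. At most $c!$ pairs $(v,w)$ give the same point, so the lemma
follows from (\ref{eq-W}).
\end{proof}

It remains to add up these estimates.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
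Consider the box $B = \prod_{i=1}^c (0, m_i/i]$, which has volume $m_1 \cdots m_c/c!$. It
is the disjoint union of the sets
\[
B_t = \{ y \in B : t < \max_i y_i \leq t+1 \}, \qquad t = 0,1,2,\dots .
\]
If $B_t$ is not empty, then $m_i > it$ for some $i \in \{1,\dots,c\}$. Let $s+1$ be the
least such index. Then (\ref{eq-jump}) holds. The first $s$ coordinates of a point of $B_t$
are at most $t$, so its last $c-s$ coordinates form a point of
$(0,t+1]^{c-s} \setminus (0,t]^{c-s}$. By Lemma \ref{lem-hilbert},
\[
\vol B_t \leq \frac{m_1 \cdots m_s}{s!} \bigl( (t+1)^{c-s} - t^{c-s} \bigr)
\leq c! \, \dim_k \, [R/(I+A)]_t .
\]
Summing over $t$ proves the theorem.
\end{proof}

The constant cannot be improved, even for squarefree monomial ideals.

\begin{example} \label{ex-sharp}
Fix $c \geq 1$ and $a \geq 2$. For every monomial $u = y_{i_1} \cdots y_{i_a}$ of degree
$a$ in $y_1,\dots,y_c$, where $i_1 \leq \dots \leq i_a$, introduce new variables
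$z_{u,2},\dots,z_{u,a}$ and put
\[
f_u = y_{i_1} z_{u,2} \cdots z_{u,a} .
\]
Let $R$ be the polynomial ring in all the $y_i$ and $z_{u,j}$. Let $I$ be generated by the
$f_u$, and let $A$ be generated by the $n-c$ linear forms $z_{u,j} - y_{i_j}$. Then
\[
R/(I+A) \cong k[y_1,\dots,y_c]/(y_1,\dots,y_c)^a .
\]
Since $I \subset (y_1,\dots,y_c)$, it follows that $I$ has codimension $c$ and that $A$ is
a linear parameter ideal. The least common multiple of any $i$ distinct generators has
degree greater than $i(a-1)$. So the Taylor resolution shows that $m_i > i(a-1)$. Hence
\[
\frac{\dim_k R/(I+A)}{m_1 \cdots m_c} \leq \frac{\binom{a+c-1}{c}}{c!\,(a-1)^c},
\]
and the right-hand side tends to $1/(c!)^2$ as $a \to \infty$. Replacing $A$ by a general
linear parameter ideal does not increase the left-hand side.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The inequalities follow from Theorems \ref{thm-lower} and \ref{thm-upper}. The constant in
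the lower bound is optimal by Example \ref{ex-sharp}. The upper bound is an equality for a
complete intersection of $c$ forms of the same degree.
\end{proof}

In geometric situations the correction term can be expressed, or estimated, by means of the
deficiency modules.

\begin{corollary} \label{cor-schemes}
Let $X \subset \PP^{n-1}$ be a closed subscheme of dimension $d$ and codimension
$c \geq 1$.
\begin{itemize}
\item[(a)] Assume that $d=1$. Let $A$ be generated by two linear forms without a common
zero on $X$, and put $K_A = 0 :_{M(X)} A$. Then
\[
\frac{1}{(c!)^2} \prod_{i=1}^c m_i - \dim_k K_A \leq \deg X \leq
\frac{1}{c!} \prod_{i=1}^c M_i - \dim_k K_A .
\]
\item[(b)] If $X$ is equidimensional and locally Cohen-Macaulay, then
\[
\frac{1}{(c!)^2} \prod_{i=1}^c m_i - \sum_{i=1}^d \binom{d}{i} \sum_{t \in \Z}
h^i(\cI_X(t)) \leq \deg X .
\]
\end{itemize}
\end{corollary}

\begin{proof}
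(a) We have to show that $\chi_A(R/I_X) = \dim_k K_A$. For $X \subset \PP^3$ this is
contained in the proof of \cite[Lemma 2.2]{MNR}. In general, put
$\Gamma = \bigoplus_t H^0(\cO_X(t))$. The Koszul complex
$0 \to \cO_X(-2) \to \cO_X(-1)^2 \to \cO_X \to 0$ of the two linear forms is exact. Taking
sections is left exact, so $\Tor_i^R(\Gamma,R/A) = 0$ for $i \geq 1$. The sequence
$0 \to R/I_X \to \Gamma \to M(X) \to 0$ now shows that $\Tor^R_2(R/I_X,R/A) = 0$ and
\[
\Tor^R_1(R/I_X,R/A) \cong \Tor^R_2(M(X),R/A) \cong K_A(-2).
\]
The claim follows from (\ref{eq-chi}).

(b) Here $R/I_X$ is a generalized Cohen-Macaulay ring of dimension $d+1$ and positive
depth. For such a ring,
$\chi_A(R/I_X) \leq \sum_{i=1}^d \binom{d}{i} \dim_k H^i_{\mathfrak m}(R/I_X)$, where
$\mathfrak m = (x_1,\dots,x_n)$; see \cite[Section 1]{Tr}.
\end{proof}

Unlike the upper bound, the lower bound does not carry over to modules.

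\begin{example} \label{ex-modules}
Let $c \geq 2$, let $X_1,\dots,X_c$ be $b \times b$ matrices whose entries are distinct
variables, and let $y_1,\dots,y_c$ be further variables. Let $N$ be the cokernel of
\[
(y_1X_1 \mid \dots \mid y_cX_c) : R(-2)^{bc} \longrightarrow R^b,
\]
and let $A$ be generated by the entries of the matrices $X_i - y_i \operatorname{Id}$. Then
$\dim_k N/AN = 2^c b$. As $N$ surjects onto $R/(y_1,\dots,y_c)$, it has codimension $c$.

A syzygy $(v_1,\dots,v_c)$ of the presentation matrix gives the syzygy
$(y_1v_1,\dots,y_cv_c)$ of a generic $b \times bc$ matrix. By the Buchsbaum-Rim complex,
the non-zero entries of the latter have degree at least $b$. Hence $m_i > b$ for
$2 \leq i \leq c$. Letting $b \to \infty$, we see that no inequality
$\dim_k N/AN \geq \kappa\, \beta_0 \prod_{i=1}^c m_i$ holds with a constant $\kappa>0$
depending only on $c$. For $c \geq 3$ there is no such inequality even without the factor
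$\beta_0$.
\end{example}

\section{Ideals of codimension 2} \label{sec-codim2}

The number of variables in Example \ref{ex-sharp} is unbounded. We now show that, in
codimension two, a bound on the projective dimension leads to a better constant. For
$p = 2,3,4,\dots$ the constant below equals $\frac12, \frac13, \frac27, \dots$. It starts
with the Cohen-Macaulay value from (\ref{eq-HHS}) and decreases to $\frac14$.

\begin{theorem} \label{thm-codim2}
Let $I \subset R$ be a homogeneous ideal of codimension two, let $p$ be the projective
dimension of $R/I$, and let $A$ be a linear parameter ideal of $R/I$. Then
\[
\frac{m_1 m_2}{4 - 2^{3-p}} - \chi_A(R/I) \leq e(R/I).
\]
\end{theorem}

\begin{proof}
Let $m_1 = a_1 \leq a_2 \leq \cdots$ be the degrees of the minimal generators of $I$. There
are at least two of them. For $x \geq 0$ put
\[
\varphi(x) = x - \sum_i \max\{x - a_i, 0\}.
\]
This function is concave, has a unique positive zero $\xi$, and satisfies
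$\varphi(m_1) = m_1$. Since $R/A$ is a polynomial ring in two variables, we have
$\dim_k [R/(I+A)]_t \geq \varphi(t+1)$ for all $t \geq 0$. The function
$\varphi_+ = \max\{\varphi,0\}$ is convex between consecutive integers, so the trapezoidal
rule gives an upper bound for its integral. Thus
\[
\dim_k R/(I+A) \geq \sum_{j \geq 1} \varphi_+(j) \geq \int_0^\xi \varphi(x)\,dx \geq
\frac{m_1 \xi}{2},
\]
where the last step uses concavity. Put $\gamma = 2 - 2^{2-p} \geq 1$. It suffices to show
that
\begin{equation} \label{eq-gamma}
m_2 \leq \gamma \xi .
\end{equation}

We may assume that $m_2 > \xi$. Let $r$ be the number of indices $i$ with $a_i < \xi$, and
let $\bar a$ be the mean of $a_1,\dots,a_r$. The equation $\varphi(\xi) = 0$ shows that
$r \geq 2$ and $\bar a = (1 - 1/r)\,\xi$. The Koszul relation between the first two
generators gives
\[
m_2 \leq a_1 + a_2 \leq 2 \bar a = (2 - 2/r)\,\xi .
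\]
This proves (\ref{eq-gamma}) if $r \leq 2^{p-1}$.

Now let $r > 2^{p-1}$. By the Auslander-Buchsbaum formula, $n-p$ general linear forms are a
regular sequence on $R/I$. Reducing modulo these forms, we get a resolution with the same
shifts over a polynomial ring $S$ in $p$ variables. Its first map is injective in degree
$m_2 - 1$. Hence $\sum_{i \leq r} \dim_k S_{m_2-1-a_i} \leq \dim_k S_{m_2-1}$, and so
\[
1 \geq \sum_{i=1}^r \prod_{j=0}^{p-2} \frac{m_2 - a_i + j}{m_2 + j}
\geq \sum_{i=1}^r \Bigl( 1 - \frac{a_i}{m_2} \Bigr)^{p-1}
\geq r \Bigl( 1 - \frac{\bar a}{m_2} \Bigr)^{p-1}.
\]
The last step is Jensen's inequality. With $\theta = r^{-1/(p-1)} < 1/2$ we obtain
$1 - \bar a/m_2 \leq \theta$. Therefore
\[
m_2 \leq \frac{\bar a}{1-\theta} = \frac{1 - \theta^{p-1}}{1-\theta}\,\xi
= (1 + \theta + \dots + \theta^{p-2})\,\xi \leq \gamma \xi . \qedhere
\]
\end{proof}

The proof suggests looking for extremal ideals with $2^{p-1}$ generators of the same degree
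whose syzygies start close to the Koszul relations. In characteristic zero, suitable forms
were introduced by Fr\"oberg, Ottaviani and Shapiro \cite{FOS}, and Backelin and Oneto
\cite{BO} computed the Hilbert function of the ideal they generate. That case of the next
lemma is contained in their work; we recall the argument.

\begin{lemma} \label{lem-forms}
Let $S = k[x_1,\dots,x_p]$ and $a \geq p \geq 3$. Assume that $p = 3$ or that $k$ has
characteristic zero. Then there are $2^{p-1}$ forms in $S_a$ that have no non-zero syzygy
of degree at most $2a-p+1$.
\end{lemma}

\begin{proof}
It is enough to exclude syzygies of degree exactly $2a-p+1$.

Let $p=3$. Choose $\zeta \in k^*$ whose multiplicative order is at least $2a$, and put
\begin{align*}
f_1 &= \prod_{l=0}^{a-1} (x_1 - \zeta^l x_3), &
f_2 &= \prod_{l=0}^{a-1} (x_2 - \zeta^l x_3), \\
f_3 &= \prod_{l=0}^{a-1} (x_1 - \zeta^l x_2), &
f_4 &= \prod_{l=0}^{a-1} (x_2 - \zeta^l x_1).
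\end{align*}
Suppose that $\sum h_i f_i = 0$ with $h_i \in S_{a-2}$. At the points
$(\zeta^i : \zeta^j : 1)$ with $0 \leq j < i \leq a-1$, the forms $f_1,f_2,f_3$ vanish and
$f_4$ does not. So $h_4$ vanishes at these points. Exactly $i$ of them lie on the line
$x_1 = \zeta^i x_3$. Splitting off these lines for $i = a-1,\dots,1$ in turn, we find that
$h_4 = 0$. By symmetry $h_3 = 0$. Since $f_1$ and $f_2$ are coprime, also $h_1 = h_2 = 0$.

Now let $k$ have characteristic zero. Put $q = p-1$ and $t = 2a-q$, and take the forms
$(x_1 \pm x_2 \pm \dots \pm x_p)^a$. By apolarity \cite{EI}, the dimension of the degree
$t$ part of the ideal they generate equals the number of conditions imposed on forms of
degree $t$ by vanishing to order $\mu = t-a+1$ at the points $(1 : \pm 1 : \dots : \pm 1)$.
The ideal $\mathfrak a$ of these points is a complete intersection of $q$ quadrics. So
$\mathfrak a^\mu$ is unmixed, and the number of conditions is
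$\dim_k (S/\mathfrak a^\mu)_t$. The module $\mathfrak a^j/\mathfrak a^{j+1}$ is a direct
sum of $\binom{j+q-1}{q-1}$ copies of $(S/\mathfrak a)(-2j)$. For $j < \mu$ we have
$t - 2j \geq q$, and hence $\dim_k (S/\mathfrak a)_{t-2j} = 2^q$. It follows that
\[
\dim_k (S/\mathfrak a^\mu)_t = 2^q \binom{\mu-1+q}{q} = 2^q \dim_k S_{t-a}.
\]
Thus there is no syzygy of degree $t$.
\end{proof}

\begin{proposition} \label{prop-sharp}
Let $p \geq 2$, and assume that $p \leq 3$ or that $k$ has characteristic zero. Then the
constant $1/(4-2^{3-p})$ in Theorem \ref{thm-codim2} is optimal, already for $n=p$ and
general $A$.
\end{proposition}

\begin{proof}
For $p=2$ the ideal $(x_1,x_2)$ gives equality. Let $n = p \geq 3$ and $r = 2^{p-1}$. For a
large integer $d$ put $a = (r-1)d - 1$. To $(f_1,\dots,f_r) \in (R_a)^r$ we associate the
ideal
\[
I = (x_1f_1,\, x_2f_2,\, x_2f_3,\, \dots,\, x_2f_r) \subset (x_1,x_2).
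\]
Let $A = (x_3,\dots,x_p)$. The following two conditions on the $f_i$ are open:
\begin{itemize}
\item[(i)] the $f_i$ have no non-zero syzygy of degree at most $2a-p+1$;
\item[(ii)] $\dim_k R/(I+A) \leq \binom{r}{2} d^2$.
\end{itemize}
The first can be satisfied by Lemma \ref{lem-forms}. The second is satisfied by the
monomials $f_i$ for which $I = (x_1^d,x_2^d)^{r-1}$. So both hold for general $f_i$.

For such a choice, (ii) shows that $I$ has codimension two and that $A$ is a linear
parameter ideal. A non-zero syzygy of the generators of $I$ gives a non-zero syzygy of the
$f_i$ of the same degree. Hence $m_1 = a+1$ and $m_2 \geq 2a-p+2$ by (i). We obtain
\[
\frac{\dim_k R/(I+A)}{m_1m_2} \leq \frac{r}{2(r-1)} \cdot \frac{a+1}{2a-p+2}.
\]
As $d \to \infty$, the right-hand side tends to $\frac{r}{4(r-1)} = 1/(4-2^{3-p})$. The
projective dimension of $R/I$ is at most $p$, and for large $d$ it cannot be smaller, by
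Theorem \ref{thm-codim2}. Finally, passing to a general $A$ does not increase the left-hand
side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
The ideal $I_C \subset k[x_1,\dots,x_4]$ is saturated, so $R/I_C$ has projective dimension
at most three. Since $\chi_A(R/I_C) = \dim_k K_A$, the inequality follows from Theorem
\ref{thm-codim2}.

For the optimality, extend the ideals $I \subset k[x_1,x_2,x_3]$ from the proof of
Proposition \ref{prop-sharp} to $k[x_1,\dots,x_4]$. The extended ideals are saturated, so
they are the ideals of one-dimensional schemes $C \subset \PP^3$. They have the same shifts
as before, and $R/(I_C + (x_3,x_4)) \cong k[x_1,x_2,x_3]/(I+(x_3))$. By semicontinuity and
the inequality just proved, $(\deg C + \dim_k K_A)/(m_1m_2)$ tends to $1/3$ for general
$A$.
\end{proof}

Two natural refinements are not settled here. The extremal schemes in the last proof have
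an embedded point, and we do not know the best constant for locally Cohen-Macaulay curves
in $\PP^3$. Also, for $c \geq 3$ we do not know the best constant when the projective
dimension is bounded by a given $p > c$. By (\ref{eq-HHS}) and Theorem \ref{thm-main}, it
equals $1/c!$ for $p = c$ and tends to $1/(c!)^2$ as $p \to \infty$.

\end{document}
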